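\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Merg}{\mathcal{M}_{\rm erg}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Twin horseshoes]{Twin horseshoes:\\ hyperbolic approximation of nonhyperbolic measures\\ (a short proof using spines)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a class of skew-products with concave interval fiber maps, D\'iaz, Gelfert, and Rams proved that every nonhyperbolic ergodic measure is approximated, weak$\ast$ and in entropy, by expanding basic sets and also by contracting ones. We give a short self-contained proof. It needs no distortion estimates, no control of finite-time Lyapunov exponents, and no uniform concavity hypothesis. The two basic sets are the lower and the upper boundary of the maximal invariant set over a single subshift of finite type.
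\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivations}

Katok's construction \cite{Kat} finds horseshoes near a hyperbolic measure. Near a measure with a zero exponent, hyperbolicity has to come from another source. In \cite{DGR17,DGS} it comes from blending and minimality properties. In \cite{DGR}, D\'iaz, Gelfert, and Rams introduced a model in which these properties may fail, and showed that concavity of the fiber maps can replace them. Their central approximation result is \cite[Theorem 6]{DGR}. Our purpose is to give a simpler proof of it.

\subsection{Setting}

We work with the hypotheses of \cite{DGR}. Let $d\in(0,1)$ and let $f_0\colon[0,1]\to[0,1]$ and $f_1\colon[d,1]\to[0,1]$ be strictly increasing $C^1$ maps.
\begin{itemize}
\item[(H1)] The map $f_0$ fixes $0$ and $1$, $f_0(x)>x$ on $(0,1)$, and $f_0'(0)>1>f_0'(1)>0$. Further, $f_1(d)=0$, $f_1(x)<x$ on $[d,1]$, and $f_1'(1)>0$.
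\item[(H2)] The derivative of $f_0$ decreases strictly, and that of $f_1$ weakly.
\end{itemize}
The following uniform concavity is also assumed in \cite[Theorem 6]{DGR}. Our proof does not use it.
\begin{itemize}
\item[(H2+)] For some $M>1$, all difference quotients of $-\log f_0'$ and $-\log f_1'$ lie in $[M^{-1},M]$.
\end{itemize}

An \emph{orbit along} a finite or infinite word $(\xi_j)$ in the symbols $0,1$ is a sequence $(x_j)$ in $[0,1]$ with $x_{j+1}=f_{\xi_j}(x_j)$. For a word $v=v_0\ldots v_{n-1}$ of length $|v|=n$, let $f_v\eqdef f_{v_{n-1}}\circ\dots\circ f_{v_0}$, wherever this is defined. Let $\sigma$ be the shift on $\Sigma_2=\{0,1\}^\bZ$, and write $f_\xi^n\eqdef f_{\xi_0\ldots\xi_{n-1}}$ and $[v]\eqdef\{\xi\colon\xi_0\ldots\xi_{n-1}=v\}$.

Let $\Gamma\subset\Sigma_2\times[0,1]$ be the set of all $(\xi,x)$ for which there is a two-sided orbit along $\xi$ with $x_0=x$. It is compact, and
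\[
	F(\xi,x)\eqdef(\sigma\xi,f_{\xi_0}(x))
\]
is a homeomorphism of $\Gamma$. Let $\pi\colon\Gamma\to\Sigma_2$ be the projection and $\Sigma\eqdef\pi(\Gamma)$.

We write $\cM(\cdot)$ and $\Merg(\cdot)$ for the invariant and the ergodic probability measures, $h$ for their entropy, and $W_1$ for the Wasserstein distance, which induces the weak$\ast$ topology. On $\Gamma$ we use the maximum of the distances in the base and in the fiber. The \emph{fiber Lyapunov exponent}
\[
	\chi(\mu)\eqdef\int\varphi\,d\mu,
	\quad\text{where}\quad
	\varphi(\xi,x)\eqdef\log f_{\xi_0}'(x),
\]
depends continuously on $\mu\in\cM(\Gamma)$. An ergodic $\mu$ is \emph{nonhyperbolic} if $\chi(\mu)=0$.

A compact invariant set $\Lambda\subset\Gamma$ is \emph{expanding} if, for some $C,\alpha>0$, we have $(f_\xi^n)'(x)\ge Ce^{\alpha n}$ on $\Lambda$ for all $n\ge1$. It is \emph{contracting} if this holds for backward iterates. As in \cite{DGR}, such a set is \emph{basic} if it is also transitive and locally maximal,%
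\footnote{In \cite{DGR} the fiber maps are extended to $\mathbb R$. Points slightly below $0$ escape forwards and points slightly above $1$ escape backwards, so $\Gamma$ is locally maximal for the extension. It therefore suffices to check local maximality inside $\Gamma$.}
and a \emph{horseshoe} is an uncountable, topologically mixing basic set.

By monotonicity, the \emph{spine} over $\xi\in\Sigma$ is a compact interval, possibly a point:
\[
	I_\xi\eqdef\{x\colon(\xi,x)\in\Gamma\}=[x^+(\xi),x^-(\xi)],
	\qquad f_{\xi_0}(I_\xi)=I_{\sigma\xi}.
\]
The signs follow \cite{DGR} and refer to exponents, so $x^+$ is the \emph{lower} endpoint. The functions $x^\pm$ are semicontinuous, hence Borel, and the maps $\gamma^\pm(\xi)\eqdef(\xi,x^\pm(\xi))$ satisfy $F\circ\gamma^\pm=\gamma^\pm\circ\sigma$. For $\nu\in\cM(\Sigma)$ put
\[
	\nu^\pm\eqdef\gamma^\pm_\ast\nu\in\cM(\Gamma)
	\quad\text{and}\quad
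	D(\nu)\eqdef\int|I_\xi|\,d\nu(\xi).
\]
Both lifts $\nu^\pm$ are isomorphic to $\nu$. In particular, $h(\nu^\pm)=h(\nu)$.

\subsection{Summary of results}

We recover \cite[Theorem 6]{DGR} under (H1)--(H2) from three observations. First, comparing tangents with chords shows that a nonhyperbolic ergodic measure sits on degenerate spines, so it is the only lift of its projection. Second, by the same comparison, over a subshift whose spines have length bounded away from zero the graph of $x^+$ is expanding and the graph of $x^-$ is contracting. Third, any finite set of words that move the point $\half$ upwards generates such a subshift, and enough typical words acquire this property once a fixed number of zeros is added at both ends.

\section{Statement of results}

\subsection{Weak$\ast$ and entropy approximation}

The following is \cite[Theorem 6]{DGR}, without hypothesis (H2+).

\begin{mtheo}[Hyperbolic approximation]\label{t:A}
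Assume (H1)--(H2). Let $\mu\in\Merg(\Gamma)$ be nonhyperbolic and let $\varepsilon_E,\varepsilon_H>0$. Then $\Gamma$ contains an expanding basic set $\Gamma^+$ and a contracting basic set $\Gamma^-$ such that:
\begin{itemize}
\item[a)] $|\htop(F,\Gamma^\pm)-h(\mu)|<\varepsilon_H$;
\item[b)] $W_1(\mu',\mu)<\varepsilon_E$ for all $\mu'\in\cM(\Gamma^\pm)$;
\item[c)] there are $\mu^\pm\in\Merg(\Gamma^\pm)$ with $0<\pm\chi(\mu^\pm)<\varepsilon_E$ and $|h(\mu^\pm)-h(\mu)|<\varepsilon_H$;
\item[d)] the sets $\Gamma^\pm$ are horseshoes when $h(\mu)>0$, and periodic orbits when $h(\mu)=0$.
\end{itemize}
Moreover, hyperbolic periodic measures accumulate at each point of $\Merg(\Gamma)$.
\end{mtheo}

We deduce it from a statement about measures on the base.

\begin{mtheo}[Twin horseshoes]\label{t:B}
Assume (H1)--(H2). For every $\nu\in\cM(\Sigma)$ there are subshifts of finite type (SFTs) $S_i\subset\Sigma$ such that $\gamma^+(S_i)$ is an expanding horseshoe, $\gamma^-(S_i)$ is a contracting horseshoe, $\pi$ conjugates each of them to $S_i$, and, as $i\to\infty$,
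\[
	\htop(\sigma,S_i)\to h(\nu),
	\qquad
	\sup\{W_1(\mu',\nu^\pm)\colon\mu'\in\cM(\gamma^\pm(S_i))\}\to0.
\]
\end{mtheo}

\begin{remark}[Comparison with the original proof]
The only earlier proof we know is the one in \cite{DGR}. It obtains uniqueness of the lift from distortion and rescaling estimates based on (H2+) (Sections 6 and 8 there). It then selects a ``skeleton'' of orbit segments with small finite-time exponents, and appends zeros in proportion to those exponents to get a contracting iterated function system (Sections 9.2--9.3). Periodic approximation is a separate argument (Section 9.1).

Here the elementary inequalities \eqref{e:chord} replace all of these derivative estimates. Words are selected without looking at derivatives, and one construction gives both horseshoes and the periodic orbits. From \cite{DGR} we keep the spines and their boundary measures, the gluing by blocks of zeros, and the idea of concatenating typical words that carry a point across a fixed level (item (iv) of their skeleton property).
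\end{remark}

\begin{remark}[Other antecedents]
The convexity argument in Lemma \ref{l:lifts} goes back to Keller \cite{Kel}; see \cite[Theorem 2.1]{AJ} and also \cite{AM}. Lemma \ref{l:twins} is a version of a principle known in nonautonomous dynamics: under concavity, two uniformly separated solutions form an attractor--repeller pair. See \cite[Theorem 6.1]{AJ} and \cite[Theorem 3.4]{LNO}. Counting typical words follows Katok \cite{Kat}, gluing them is the usual route to entropy density (compare the sofic horseshoes in \cite{CTY}), and markers are a standard tool of symbolic dynamics. We use these ideas, but invoke no result of the papers just cited.
\end{remark}

\begin{remark}[Results used without proof]\label{r:tools}
Besides Birkhoff's theorem, we use three textbook facts.
\begin{itemize}
\item[(i)] If $\nu\in\Merg(\Sigma_2)$, then $-\frac1n\log\nu([\xi_0\ldots\xi_{n-1}])\to h(\nu)$ almost everywhere (Shannon--McMillan--Breiman).
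\item[(ii)] Every nonempty subshift has an ergodic measure of maximal entropy \cite[Chapter 8]{Wal}.
\item[(iii)] The entropy of an invariant measure is the integral of the entropies of its ergodic components \cite[Theorem 8.4]{Wal}.
\end{itemize}
Fact (iii) serves only for nonergodic $\nu$, a case not needed for Theorem \ref{t:A}.
\end{remark}

\subsection{Organization of the paper}

Section \ref{s:spines} contains the arguments that use concavity, and Section \ref{s:words} those that use only monotonicity. The theorems are proved in Section \ref{s:proofs}. Section \ref{s:disc} records further results of \cite{DGR} that follow from the same lemmas.

\section{Underlying structures: spines and their boundaries}\label{s:spines}

In this section we assume (H1)--(H2). As $x-f_1(x)$ has a positive minimum, there is $R\ge1$ such that any $R$ consecutive symbols of a sequence in $\Sigma$ include a $0$.

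For $(\xi,x)\in\Gamma$ let $u^\pm(\xi,x)\eqdef|x-x^\pm(\xi)|$. On the invariant set $\{u^\pm>0\}$ put
\[
	s^\pm\eqdef\log u^\pm\circ F-\log u^\pm .
\]
This is the logarithm of the slope of the chord of $f_{\xi_0}$ between $x$ and $x^\pm(\xi)$, so it is bounded. For a concave map, the slope of a chord lies between the derivatives at its endpoints. For $f_0$ these inequalities are strict, and by compactness they are uniformly strict on intervals of length at least $\delta$. Hence for every $\delta>0$ there is $c=c(\delta)>0$ such that
\begin{equation}\label{e:chord}
\begin{aligned}
	\varphi&\le s^+-c\,\mathbf 1_{\{\xi_0=0\}}&&\text{on }\{u^+\ge\delta\},\\
	\varphi&\ge s^-+c\,\mathbf 1_{\{\xi_0=0\}}&&\text{on }\{u^-\ge\delta\}.
\end{aligned}
\end{equation}

\begin{lemma}[Ergodic lifts]\label{l:lifts}
Let $\mu\in\Merg(\Gamma)$ and $\nu=\pi_\ast\mu$. If $\chi(\mu)\ge0$ then $\mu=\nu^+$. If $\chi(\mu)\le0$ then $\mu=\nu^-$.
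\end{lemma}

\begin{proof}
Suppose $\mu\ne\nu^+$. By ergodicity, $u^+>0$ almost everywhere. The Birkhoff averages of $s^+$ equal $\frac1n(\log u^+\circ F^n-\log u^+)$, and they tend to $0$ in measure because $\mu$ is invariant. As $s^+$ is bounded, $\int s^+d\mu=0$. By \eqref{e:chord} we have $\varphi\le s^+$ almost everywhere, with strict inequality on $\{\xi_0=0\}$, a set of measure at least $1/R$. Thus $\chi(\mu)<0$. In the same way, $\mu\ne\nu^-$ implies $\chi(\mu)>0$.
\end{proof}

\begin{lemma}[Long spines give hyperbolic boundaries]\label{l:twins}
Let $S\subset\Sigma$ be an SFT with $\inf_{\xi\in S}|I_\xi|>0$. Then $\gamma^+(S)$ and $\gamma^-(S)$ are compact, locally maximal, and conjugate to $S$ by $\pi$. The first is expanding and the second is contracting.
\end{lemma}

\begin{proof}
Fix $0<\delta<\inf_{\xi\in S}|I_\xi|$. The set $K\eqdef\pi^{-1}(S)\cap\{u^-\ge\delta\}$ is compact, since $u^-(\xi,x)\ge\delta$ means that $(\xi,x+\delta)\in\Gamma$. Its maximal invariant subset $\Lambda\eqdef\bigcap_{n\in\bZ}F^n(K)$ contains $\gamma^+(S)$. Summing the second inequality in \eqref{e:chord} along an orbit in $\Lambda$ gives
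\[
	(f_\xi^n)'(x)\ge\frac{u^-(F^n(\xi,x))}{u^-(\xi,x)}\,e^{c\lfloor n/R\rfloor}
	\ge\delta\, e^{c\lfloor n/R\rfloor},
\]
so $\Lambda$ is expanding. If $(\xi,x)\in\Lambda$, then by monotonicity the segment $\{\xi\}\times[x^+(\xi),x]$ lies in $\Lambda$. Its iterates have length at most $1$, so it is a point. Therefore $\gamma^+(S)=\Lambda$ is compact, and the continuous bijection $\pi\colon\gamma^+(S)\to S$ is a homeomorphism. The same argument, with $u^+$ and backward iterates, applies to $\gamma^-(S)$.

In particular $x^-$ is continuous on $S$, so $K$ is a neighborhood of $\gamma^+(S)$ in $\pi^{-1}(S)$. Thus $\gamma^+(S)$ is locally maximal in $\pi^{-1}(S)$, which is locally maximal in $\Gamma$ because $S$ is of finite type. The same holds for $\gamma^-(S)$.
\end{proof}

\begin{lemma}[Convergence of lifts]\label{l:conv}
If $\nu_i\to\nu$ in $\cM(\Sigma)$ and $\liminf_i D(\nu_i)\ge D(\nu)$, then $\nu_i^\pm\to\nu^\pm$.
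\end{lemma}

\begin{proof}
Let $(m^+,m^-)$ be the limit of $(\nu_i^+,\nu_i^-)$ along a subsequence. Both $m^\pm$ are measures on $\Gamma$ projecting to $\nu$, and along this subsequence
\[
	\int u^+dm^++\int u^-dm^-
	=D(\nu)-\Big(\int x\,dm^--\int x\,dm^+\Big)
	=D(\nu)-\lim D(\nu_i)\le0 .
\]
Hence $m^\pm$ is carried by $\{u^\pm=0\}$, that is, $m^\pm=\nu^\pm$.
\end{proof}

\section{Underlying structures: rising words}\label{s:words}

This section requires only (H1). We repeatedly use that if $f_v(x)=y$, then $f_v$ is defined on $[x,1]$, $f_v^{-1}$ is defined on $[0,y]$, and both are increasing.

\begin{definition}[Rising words]
A word $v$ of length $n$ is \emph{rising} if $f_v(\half)$ is defined and $f_v(\half)>\half$. Its \emph{lower orbit} $(a_j)_{j=0}^n$ and \emph{upper orbit} $(b_j)_{j=0}^n$ are the orbits along $v$ with $a_n=\half$ and $b_0=\half$. They satisfy $a_j<b_j$, and we put
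\[
	\area(v)\eqdef\sum_{j=0}^{n-1}(b_j-a_j).
\]
\end{definition}

The word $0$ is rising. If $v$ and $v'$ are rising, then so is $vv'$. Its upper orbit enters $v'$ above $\half$ and its lower orbit leaves $v$ below $\half$, whence
\begin{equation}\label{e:area}
	\area(vv')\ge\area(v)+\area(v').
\end{equation}
The only role of the area is to verify the condition on $D$ in Lemma \ref{l:conv}. For the projection of a nonhyperbolic measure we have $D(\nu)=0$, and all area estimates can be skipped.

Given a finite nonempty set $W$ of words, let $S(W)$ be the set of their bi-infinite concatenations, with the origin placed anywhere. It is compact and $\sigma$-invariant.

\begin{lemma}[Rising words give long spines]\label{l:concat}
If the words in $W$ are rising, then $S(W)\subset\Sigma$ and $\inf_{\xi\in S(W)}|I_\xi|>0$. Moreover, $D(\nu')\ge\min_{w\in W}\area(w)/|w|$ for every $\nu'\in\cM(S(W))$.
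\end{lemma}

\begin{proof}
Let $\beta\eqdef\min_{w\in W}f_w(\half)>\half$. Each $f_w$ maps $[\half,1]$ into itself and each $f_w^{-1}$ maps $[0,\beta]$ into itself. So if one of the concatenated words of $\xi$ starts at the origin, then $\xi\in\Sigma$ and $[\half,\beta]\subset I_\xi$. Every spine over $S(W)$ thus contains one of the finitely many intervals $f_\tau([\half,\beta])$, where $\tau$ is a prefix of a word in $W$. This proves the first assertion.

If the word starting at the origin is $w$, then $\half$ lies in both $I_\xi$ and $I_{\sigma^{|w|}\xi}$. Hence the upper and lower orbits of $w$ run inside the spines, and $\sum_{0\le j<|w|}|I_{\sigma^j\xi}|\ge\area(w)$. Summing over consecutive words and applying Birkhoff's theorem gives the second assertion.
\end{proof}

Let $\freq(\tau,v)$ be the number of occurrences of $\tau$ in $v$, divided by $|v|$. We call $v$ \emph{$\varepsilon$-typical} for $\nu\in\cM(\Sigma)$ if it is rising and
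\[
	\frac{\area(v)}{|v|}>D(\nu)-\varepsilon,
	\qquad
	|\freq(\tau,v)-\nu([\tau])|<\varepsilon\quad\text{whenever }|\tau|\le1/\varepsilon .
\]

\begin{lemma}[Abundance of rising words]\label{l:many}
Let $\nu\in\cM(\Sigma)$ and $\varepsilon>0$. For arbitrarily large $n$ there is a nonempty set $V$ of $\varepsilon$-typical words of length $n$ with $|\frac1n\log\card V-h(\nu)|<\varepsilon$. If $\nu$ is ergodic, this holds for all large $n$.
\end{lemma}

\begin{proof}
\textbf{Case 1) $\nu=\delta_{0^\bZ}$.} Take $V=\{0^n\}$. Since $f_0^j(\half)\to1$ and $f_0^{-j}(\half)\to0$ as $j\to\infty$, we have $\area(0^n)/n\to1=D(\nu)$.

\smallskip\noindent
\textbf{Case 2) $\nu$ is ergodic and $\nu\ne\delta_{0^\bZ}$.} Along an orbit, the point $0$ can only be followed by zeros and the point $1$ can only be preceded by zeros. Almost every $\xi$ has symbols $1$ on both sides of the origin, and so $I_\xi\subset(0,1)$. We can thus fix $m$ such that
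\[
	B\eqdef\big\{\xi\in\Sigma\colon I_\xi\subset\big(f_0^{-m}(\half),f_0^m(\half)\big)\big\}
\]
has measure greater than $2/3$. Then $\nu(B\cap\sigma^{-\ell}B)>1/3$ for every $\ell$.

For $\xi\in B\cap\sigma^{-\ell}B$ consider the word $v(\xi)\eqdef0^m\xi_0\ldots\xi_{\ell-1}0^m$. The orbit $(b_j)$ of $\half$ along it has $b_m>x^-(\xi)$. It is therefore defined throughout, and $b_{m+j}>x^-(\sigma^j\xi)$ for $0\le j\le\ell$. In particular $b_{m+\ell}>f_0^{-m}(\half)$, so $v(\xi)$ is rising. Its lower orbit has $a_{m+\ell}=f_0^{-m}(\half)<x^+(\sigma^\ell\xi)$, so $a_{m+j}<x^+(\sigma^j\xi)$ for $0\le j\le\ell$. Consequently,
\[
	\area(v(\xi))\ge\sum_{j=0}^{\ell-1}|I_{\sigma^j\xi}|.
\]
Recall that $m$ is fixed. By Birkhoff's theorem and Remark \ref{r:tools}(i), for all large $\ell$ there is a set $G\subset B\cap\sigma^{-\ell}B$ with $\nu(G)>1/4$ on which $v(\xi)$ is $\varepsilon$-typical and
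\[
	e^{-\ell(h(\nu)+\varepsilon/2)}\le\nu([\xi_0\ldots\xi_{\ell-1}])\le e^{-\ell(h(\nu)-\varepsilon/2)}.
\]
The cardinality of $V\eqdef\{v(\xi)\colon\xi\in G\}$ then lies between $\frac14e^{\ell(h(\nu)-\varepsilon/2)}$ and $e^{\ell(h(\nu)+\varepsilon/2)}$. This settles the case, with $n=\ell+2m$.

\smallskip\noindent
\textbf{Case 3) $\nu$ is not ergodic.} The finitely many numbers $h(\nu)$, $D(\nu)$, and $\nu([\tau])$, $|\tau|\le1/\varepsilon$, are integrals over the ergodic decomposition. By the law of large numbers, there are $\nu_1,\ldots,\nu_q\in\Merg(\Sigma)$ for which the corresponding arithmetic means are within $\varepsilon/3$ of them. Take sets $V_1,\ldots,V_q$ for these measures, with $\varepsilon/3$ and one large common length. By \eqref{e:area}, the set of concatenations $v_1\ldots v_q$ with $v_j\in V_j$ is as required.
\end{proof}

\section{Approximation by twin horseshoes -- Proofs of Theorems \ref{t:A} and \ref{t:B}}\label{s:proofs}

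We again assume (H1)--(H2).

\subsection{Proof of Theorem \ref{t:B}}

The words from Lemma \ref{l:many} generate a subshift that need not be mixing or of finite type. We obtain both properties by inserting markers of two consecutive lengths.

Since $f_0^r\to1$ on $(0,1]$ and $f_1(1)>0$, we can fix $r$ such that $0^r10^r$ is rising. For $k\ge2r$, the word $t_k\eqdef0^r10^k10^r$ is then a concatenation of rising words. Fix $\varepsilon>0$ and take $V$ from Lemma \ref{l:many}, with $n$ large.

\medskip\noindent\textbf{1. Choice of markers.}
Let $p\eqdef\lceil n^{2/3}\rceil\ge2r$. For $v\in V$, the word $0^rv0^r$ has at most $(n+2r)/p<p/2$ maximal runs of zeros of length at least $p$. So for some $k\in\{p,\ldots,2p-1\}$ it has no maximal run of zeros of length $k$ or $k+1$. By the pigeonhole principle, one value of $k$ serves for all words in a subset $V'\subset V$ with $\card V'\ge(\card V)/p$. Put
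\[
	W\eqdef\{vt_k,\,vt_{k+1}\colon v\in V'\},
	\qquad S\eqdef S(W).
\]
The words in $W$ are rising and have lengths $N$ and $N+1$, where $N=n+O(n^{2/3})$. By the choice of $k$, the \emph{markers} $10^k1$ and $10^{k+1}1$ occur in a concatenation only at the centers of the inserted words $t_k$ and $t_{k+1}$.

\medskip\noindent\textbf{2. The horseshoes.}
Sequences in $S$ obey two local rules:
\begin{itemize}
\item every block of length $2N+2$ contains a marker;
\item every marker is followed by a word $0^rv0^r$ with $v\in V'$, and then by a marker.
\end{itemize}
Conversely, a sequence obeying these rules has markers arbitrarily far to the left, and from each marker onwards it agrees with an element of $S$. It thus belongs to the closed set $S$. Hence $S$ is an SFT. It is uncountable, since the markers can be chosen freely. It is mixing, since $N$ and $N+1$ are coprime, so that concatenations of every large length exist. By Lemmas \ref{l:concat} and \ref{l:twins}, $S\subset\Sigma$, and $\gamma^+(S)$ and $\gamma^-(S)$ are an expanding and a contracting horseshoe, both conjugate to $S$.

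\medskip\noindent\textbf{3. Entropy and measures.}
The number of words of length $jN$ occurring in $S$ is at least $(\card V')^j$ and at most $(N+1)(2\card V')^{j+1}$. Therefore
\[
	\tfrac1N\log\card V'\le\htop(\sigma,S)\le\tfrac1N\log(2\card V').
\]
For large $n$ this gives $|\htop(\sigma,S)-h(\nu)|<2\varepsilon$.

Every sequence in $S$ consists of $\varepsilon$-typical words of length $n$, separated by gaps of length $O(n^{2/3})$. By Birkhoff's theorem, Lemma \ref{l:concat}, and \eqref{e:area}, for large $n$ every $\nu'\in\cM(S)$ satisfies
\[
	|\nu'([\tau])-\nu([\tau])|<2\varepsilon\quad\text{for }|\tau|\le1/\varepsilon,
	\qquad
	D(\nu')>D(\nu)-2\varepsilon .
\]
Let $S_i$ be the subshift obtained for $\varepsilon=1/i$. For any choice of $\nu_i\in\cM(S_i)$, Lemma \ref{l:conv} now gives $\nu_i^\pm\to\nu^\pm$. Every invariant measure on $\gamma^\pm(S_i)$ is of this form, so the theorem is proved. \qed

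\subsection{Proof of Theorem \ref{t:A}}

Let $\mu\in\Merg(\Gamma)$ and apply Theorem \ref{t:B} to $\nu=\pi_\ast\mu$.

If $\chi(\mu)=0$, then $\mu=\nu^+=\nu^-$ by Lemma \ref{l:lifts}, and $h(\mu)=h(\nu)$. Take $\Gamma^\pm=\gamma^\pm(S_i)$ if $h(\mu)>0$. If $h(\mu)=0$, take instead $\Gamma^\pm=\gamma^\pm(O_i)$ for a periodic orbit $O_i\subset S_i$; these sets are basic by Lemma \ref{l:twins}, because $O_i$ is an SFT. In both cases a), b), and d) hold for large $i$. For c), let $\mu^\pm$ be an ergodic measure of maximal entropy on $\Gamma^\pm$. Its exponent has the required sign by hyperbolicity, and tends to $\chi(\mu)=0$ as $i\to\infty$ by continuity of $\chi$.

Finally, whatever its exponent, $\mu$ equals $\nu^+$ or $\nu^-$ by Lemma \ref{l:lifts}. Each of the corresponding horseshoes carries infinitely many hyperbolic periodic measures, and these approach $\mu$ as $i\to\infty$. \qed

\section{Discussion: further consequences}\label{s:disc}

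Nothing in this section is needed above. We note that the same lemmas also give Theorems 1, 3, 4, 5, and 7 of \cite{DGR}. Their Theorem 2, on homoclinic classes, and their bifurcation results are not treated here.

\begin{remark}[Entropy density]
Assume (H1)--(H2). In Theorem \ref{t:B}, ergodic measures of maximal entropy on $S_i$ converge to $\nu$ weak$\ast$ and in entropy. So $\cM(\Sigma)$ is an entropy-dense Poulsen simplex, which is \cite[Theorem 3]{DGR}. The ergodic case of Theorem \ref{t:B}, together with Lemma \ref{l:lifts}, contains \cite[Theorem 7]{DGR}.
\end{remark}

\begin{remark}[Twin measures]
Assume (H1)--(H2) and let $\nu\in\Merg(\Sigma)$. By Lemma \ref{l:lifts}, its ergodic lifts are exactly $\nu^+$ and $\nu^-$. If $D(\nu)>0$, then almost all spines are nondegenerate, and the same lemma gives $\chi(\nu^+)>0>\chi(\nu^-)$. If $D(\nu)=0$, then the lift is unique. By Theorem \ref{t:B} it is a limit of measures with exponents of either sign, so its exponent vanishes. This is \cite[Theorem 5]{DGR} and the dichotomy in \cite[Theorem 4]{DGR}.

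For the bounds in the latter, assume (H2+) and $D(\nu)>0$. The coupling $(\gamma^+,\gamma^-)_\ast\nu$ and the test function $x$ show that $W_1(\nu^+,\nu^-)=D(\nu)$. Let $s=s^-\circ\gamma^+=s^+\circ\gamma^-$ be the logarithmic slope of the chord over the whole spine, and let $L=|I_\xi|$. Averaging $f'_{\xi_0}$ over $I_\xi$ gives
\[
\begin{aligned}
	e^{-ML}&\le e^{s-\varphi\circ\gamma^+}\le\frac1L\int_0^Le^{-t/M}dt\le e^{-L/(4M)},\\
	e^{ML}&\ge e^{s-\varphi\circ\gamma^-}\ge\frac1L\int_0^Le^{t/M}dt\ge e^{L/(2M)}.
\end{aligned}
\]
As in Lemma \ref{l:lifts}, $\int s\,d\nu=0$. Hence $D(\nu)/(4M)\le\pm\chi(\nu^\pm)\le MD(\nu)$.
\end{remark}

\begin{remark}[Coded structure]
Assume (H1). If $\xi\in\Sigma$ contains a word $\tau$ with $f_\tau(1)=0$, then any orbit along $\xi$ enters $\tau$ at $1$ and leaves it at $0$, so all other symbols of $\xi$ are zeros. Such sequences form a countable set $\Sigma^{\rm het}$ of isolated nonperiodic points, which carries no invariant measure. A rising word contains no such $\tau$, whereas $0^m\tau0^m$ is rising for large $m$ if $f_\tau(1)>0$. By Lemma \ref{l:concat}, the words occurring in the subshift $\Sigma\setminus\Sigma^{\rm het}$ are thus exactly the subwords of rising words. Rising words concatenate freely and include $0$, so this subshift is coded and mixing. This is \cite[Theorem 1]{DGR}.
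\end{remark}

\end{document}
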